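\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\title[The phase transition on random regular graphs and expanders]{The percolation phase transition on random regular graphs of any degree and on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the orders of the largest components in bond percolation on a typical $d$-regular graph on $n$ vertices, for all $3\le d\le n-1$ and all $p=(1+o(1))/(d-1)$. Inside the critical window they have Aldous' Brownian scaling limit, and on either side of it we find their asymptotic values. This sharpens a theorem of Joos and Perarnau and extends the results of Nachmias and Peres from fixed degree to every degree. The proof applies to deterministic expanders with few short cycles and needs no transitivity. Among expanders, our condition on short cycles is necessary and sufficient both for the scaling limit and for the formula for the giant component.
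\end{abstract}
\maketitle

\section{Introduction}

Let $3\le d=d(n)\le n-1$ with $dn$ even, and let $G_{n,d}$ be a uniformly random element of the set $\cG_{n,d}$ of simple $d$-regular graphs on $n$ labelled vertices. Given a graph $G$, declare its edges open independently with probability $p$, and let $G_p$ be the spanning subgraph formed by the open edges. We study the orders $L_1\ge L_2\ge\dots$ of the components of $G_p$ when $p$ is close to $1/(d-1)$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

The two extreme values of $d$ are well understood. For $d=n-1$ and $p=(1+\lambda n^{-1/3})/n$, Aldous~\cite{Ald} proved that $n^{-2/3}(L_i)_{i\ge1}$ converges in distribution in $\ell^2$. The limit $\bZ^\lambda$ is the decreasing sequence of the lengths of the excursions of $B^\lambda(s):=B(s)+\lambda s-s^2/2$ above its running minimum, where $B$ is a standard Brownian motion. For fixed $d$, Nachmias and Peres~\cite{NP} obtained the corresponding limit for $G_{n,d}$, and the asymptotic value of each $L_i$ just below and just above the window. See also Pittel~\cite{Pit} and Riordan~\cite{Rio}.

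For arbitrary $d$, Joos and Perarnau~\cite{JP} showed that $L_1$ has order $n^{2/3}$ inside the window. They noted that their method gives no sharp estimates in the barely subcritical and barely supercritical regimes, and suggested that the results of~\cite{NP} extend to all $d$. We prove that they do, even if $G_{n,d}$ is sampled first and then kept fixed. Throughout, let
$$
b:=d-1,\quad \sigma^2:=\frac{d-2}{d-1},\quad \kappa:=\frac{d-2}{d},\quad a:=\Big(\frac{\sigma}{\kappa}\Big)^{2/3},\quad k_0:=2\sigma^2\eps^{-2}\log(\eps^3n)\;.
$$

\begin{theorem}\label{thm:random}
Suppose $3\le d\le n-1$ and $n^{-1/3}\le\eps=o(1)$. There are sets $\cG'_{n,d}\subseteq\cG_{n,d}$ containing $G_{n,d}$ whp such that the following holds for $G_p$, for every sequence of graphs $G\in\cG'_{n,d}$.
\begin{itemize}
\item[(i)] If $\eps=n^{-1/3}$ and $bp=1+(\lambda+o(1))\kappa a\eps$ with $\lambda\in\mathbb R$ fixed, then $(an^{2/3})^{-1}(L_i)_{i\ge1}\to\bZ^\lambda$ in distribution in $\ell^2$.
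\item[(ii)] If $\eps^3n\to\infty$ and $bp=1-\eps$, then $L_i/k_0\to1$ in probability for every fixed $i\ge1$.
\item[(iii)] If $\eps^3n\to\infty$ and $bp=1+\eps$, then $L_1/(\frac{2d}{d-2}\eps n)\to1$ in probability.
\item[(iv)] If $\eps^3n\to\infty$ and $bp=1+\eps$, then $L_i/k_0\to1$ in probability for every fixed $i\ge2$.
\end{itemize}
\end{theorem}

\textbf{Expanders.} Theorem~\ref{thm:random} follows from a result on deterministic graphs. The closest earlier results of this kind concern transitive graphs. Nachmias~\cite{Nac} showed that $L_1$ has order $n^{2/3}$ in the window under a condition on the non-backtracking random walk; see also~\cite{BCHSS}. Under related conditions and for $d\to\infty$, van der Hofstad and Nachmias~\cite{HN} found the asymptotic order of the giant component, and Blanc-Renaudie, Broutin and Nachmias~\cite{BBN} found the scaling limit, including the metric structure.

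We assume neither transitivity nor $d\to\infty$. Let $\rho(G)$ be the second largest absolute value of an adjacency eigenvalue of $G$. We say that $G$ is a \emph{$\gamma$-expander} if $\rho(G)\le(1-\gamma)d$. Set
$$
\ell:=\lfloor\log^2(1/\eps)\rfloor\qquad\text{and}\qquad W:=\sum_{C}\frac{|C|^2}{(d-1)^{|C|}}\;,
$$
where the sum runs over the cycles of $G$ of length at most $\ell$.

\begin{theorem}\label{thm:exp}
Fix $\gamma>0$. Suppose $3\le d\le n-1$ and $n^{-1/3}\le\eps=o(1)$, and let $G\in\cG_{n,d}$ be $\gamma$-expanders with $W=o(\eps n)$. Then {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold. If moreover $W\le\exp(\eps^{-1/3})$, then {\rm(iv)} holds.
\end{theorem}

The condition $W=o(\eps n)$ is automatic if $\eps d\to\infty$, by~\eqref{eq:trace} below. Thus (i) holds for all expanders with $d/n^{1/3}\to\infty$. The second condition follows from the first if $\eps\le(\log n)^{-3}$.

\medskip
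\textbf{Sharpness.} The first condition cannot be weakened at all for (i) and (iii), and the second cannot be dropped.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(a)] Fix $\gamma,c>0$, let $n^{-1/3}\le\eps=o(1)$, and let $G\in\cG_{n,d}$ be $\gamma$-expanders with $W\ge c\eps n$. If $\eps=n^{-1/3}$, then {\rm(i)} fails for every sufficiently negative $\lambda$. If $\eps^3n\to\infty$, then {\rm(iii)} fails.
\item[(b)] There is a sequence of regular $\frac12$-expanders with $\eps\to0$, $\eps^3n\to\infty$ and $W=o(\eps n)$ such that $L_2/k_0\to\infty$ in probability for $bp=1+\eps$.
\end{itemize}
\end{theorem}

We do not claim that the bound $\exp(\eps^{-1/3})$ is optimal. We also do not study the metric structure of the components or the fluctuations of $L_i$ outside the window.

As in~\cite{Ald,NP,JP}, we analyse an exploration process. Its drift is governed by the number of edges that lead back into the discovered set. On a deterministic graph we cannot estimate this number one step at a time. Instead, we bound its sum over many steps by a quadratic form in a vector-valued martingale, whose variance is controlled by the quantity being bounded. We then cut time into short intervals to obtain the exact constant. The idea of controlling such edges through the non-backtracking walk is due to Nachmias~\cite{Nac}.

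\medskip
\textbf{Organisation of the paper.} Section~\ref{sec:explo} defines the exploration process. Section~\ref{sec:walk} collects estimates on non-backtracking walks and checks that $G_{n,d}$ satisfies our hypotheses. Section~\ref{sec:analy} determines the drift of the process. Theorems~\ref{thm:random} and~\ref{thm:exp} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{The exploration process}\label{sec:explo}

From now on $G=(V,E)$ is a $\gamma$-expander in $\cG_{n,d}$, we have $n^{-1/3}\le\eps=o(1)$, and $n$ is large. Fix a constant $K\ge2$. We write $x\lesssim y$ if $x$ is at most a constant times $y$, and $x\asymp y$ if also $y\lesssim x$. Implicit constants depend only on $\gamma$ and $K$, and in particular not on $d$.

The process is a breadth-first search that labels the vertices $v_1,v_2,\dots$ in order of discovery. Let $S_t$ be the set of vertices discovered in the first $t$ steps, and let $\cH_t$ be the history of these steps. Step $t$ runs as follows. If $|S_{t-1}|=t-1$, we choose $v_t$ uniformly from $V\sm S_{t-1}$ and call it a \emph{root}. In all cases, we then \emph{test} the edges from $v_t$ to undiscovered vertices one at a time. Each is open with probability $p_t$, in which case its other end is discovered and has \emph{parent} $v_t$. We allow $p_t$ to depend on $\cH_{t-1}$, subject to $|bp_t-1|\le K\eps$. If $p_t=p$ for all $t$, the process reveals the components of $G_p$ one after another.

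Let $A_t:=S_t\sm\{v_1,\dots,v_t\}$ be the queue, let $X_t:=|A_t|$, and let $R_t$ be the number of roots in $S_t$. For a discovered vertex $v$, let $O_v$ be the set of directed edges leaving $v$, except the one to its parent. So $|O_v|=d$ if $v$ is a root and $|O_v|=b$ otherwise. Let $z_t$ be the number of edges in $O_{v_t}$ that end in $S_{t-1}$, and hence are not tested. Our main task is to estimate
$$
D_t:=\frac1b\sum_{u\le t}z_u\;.
$$
Let $M_t$ be the martingale obtained by summing $\one[\text{the edge is open}]-p_u$ over all tests in steps $u\le t$. Then
\begin{equation}\label{eq:Y}
X_t=Y_t+\tilde R_t\;,\qquad\text{where}\qquad Y_t:=M_t+\sum_{u\le t}(bp_u-1-p_uz_u)
\end{equation}
and $\tilde R_t\in[R_t,2R_t]$ is the sum of $1+p_u$ over the roots $v_u$ with $u\le t$. Since $X_u\ge0$ for all $u$, and $X_{u-1}=0$ whenever $v_u$ is a root,
\begin{equation}\label{eq:reflect}
0\le\tilde R_t+\min_{u\le t}Y_u\le2\;.
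\end{equation}

The order of the component $\cC(v)$ of a vertex $v$ in $G_p$ is dominated by the total progeny of two independent branching processes with offspring law $\mathrm{Bin}(b,p)$. Suppose $|bp-1|\le K\eps$. Such a process survives with probability $O((bp-1)_+)$, and has total progeny $k$ with probability $k^{-1}\Pro[\mathrm{Bin}(bk,p)=k-1]\lesssim k^{-3/2}$. This gives the standard bound
\begin{equation}\label{eq:tail}
\Pro[|\cC(v)|\ge k]\lesssim k^{-1/2}+(bp-1)_+\;.
\end{equation}

\section{The non-backtracking walk and some applications}\label{sec:walk}

Let $\vec E$ be the set of directed edges $e=(e^-,e^+)$ of $G$, and let $\bar e$ be the reverse of $e$. The non-backtracking walk has the doubly stochastic transition matrix $P$ with $P(e,f)=1/b$ if $f^-=e^+$ and $f\ne\bar e$. Let $\pi$ be the uniform distribution on $\vec E$ and $\one_e$ the unit mass at $e$. For a signed measure $\mu$ on $\vec E$, viewed as a row vector, write
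$$
\mu(h):=\sum_e\mu(e)h(e)\qquad\text{and}\qquad\hat\mu(v):=\sum_{e:\,e^+=v}|\mu(e)|\;.
$$
A function $f$ on $V$ is also viewed as the function $e\mapsto f(e^+)$, but its norms are taken on $V$.

For $j\ge0$, define the bilinear form
$$
q_j(\mu,\nu):=b\sum_{e,f}\mu(e)P^{j+1}(e,\bar f)\nu(f)\;.
$$
It has non-negative coefficients, and reversing walks shows that it is symmetric. Since $b\sum_fP(e,\bar f)|\nu(f)|\le\hat\nu(e^+)$, we have
\begin{equation}\label{eq:q}
q_j(\mu P,\nu)=q_{j+1}(\mu,\nu),\qquad q_j(\pi,\nu)=\frac{b}{dn}\nu(1),\qquad|q_j(\mu,\nu)|\le\|\hat\mu\|_1\|\hat\nu\|_\infty\;.
\end{equation}
Finally, let $w_j(x,y)$ be $b^{-j}$ times the number of non-backtracking walks of length $j$ from $x$ to $y$. Note that $\sum_yw_j(x,y)\le3/2$.

\begin{lemma}\label{lem:mix}
There is $\theta=\theta(\gamma)\in(0,1)$ such that $P^j$ has norm $O(\theta^j)$ on the orthogonal complement of the constants in $\ell^2(\vec E)$. For all $j\ge1$, signed measures $\mu,\nu$ and functions $f,f'$ on $V$,
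\begin{align}
q_j(\mu,\nu)&=\frac b{dn}\mu(1)\nu(1)+O(\theta^j\|\hat\mu\|_2\|\hat\nu\|_2)\;,\label{eq:mix1}\\
\mu(P^jf)&=\mu(1)\pi(f)+O(\theta^j\|\hat\mu\|_2\|f\|_2)\;,\label{eq:mix2}\\
\sum_{x,y}f(x)w_j(x,y)f'(y)&\lesssim\|f\|_1\|f'\|_1/n+\theta^j\|f\|_2\|f'\|_2\;.\label{eq:mix3}
\end{align}
In particular, $w_j(x,y)\lesssim\theta^j+1/n$.
\end{lemma}
\begin{proof}
Let $J$ be the isometry of $\ell^2(\vec E)$ that reverses edges, and let $\Pi$ be the orthogonal projection onto the functions of $e^+$. Then $P=\Delta J$ with $\Delta:=(d\,\Pi-\mathrm{Id})/b$. Given a unit vector $h\perp1$, write $x:=\Pi h$ and $y:=h-x$, so that $\Delta h=x-y/b$. The spectral gap gives $|\langle x,Jx\rangle|\le1-\gamma$. Hence
$$
|\langle h,\Delta J\Delta h\rangle|\le\min\big\{1-\tfrac34\|y\|^2,\ 1-\gamma+2\|y\|\big\}\le\theta^2
$$
for some $\theta=\theta(\gamma)<1$. As $\Delta J\Delta$ is symmetric and $P^2=\Delta J\Delta J$, the first claim follows.

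Now $q_j(\mu,\nu)=b\langle(\mu P)P^{j-1},(\nu P)J\rangle$ and $\|\mu P\|_2\le\sqrt d\,\|\hat\mu\|_2/b$, while $f$ has norm $\sqrt d\,\|f\|_2$ on $\vec E$. This yields~\eqref{eq:mix1} and~\eqref{eq:mix2}. The left side of~\eqref{eq:mix3} equals $q_j(\mu,\nu)$ for $\mu(e)=f(e^+)/b$ and $\nu(e)=f'(e^+)/b$.
\end{proof}

Short cycles enter the analysis through the function $\phi(x):=\sum_{j=1}^\ell jw_j(x,x)$.

\begin{lemma}\label{lem:phi}
We have $\|\phi\|_\infty\lesssim1$ and $\|\phi\|_1\lesssim W$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:mix}. For the second, cut a non-backtracking walk from $x$ to $x$ at its first self-intersection. This splits it into a walk of some length $s$ from $x$ to a vertex $y$, a cycle $C$ through $y$, and a walk of some length $s'$ from $y$ to $x$. With $u=s+s'$ we have $\sum_xw_s(x,y)w_{s'}(y,x)\lesssim\theta^{u/2}+1/n$. Therefore
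\[
\|\phi\|_1\lesssim\sum_{|C|\le\ell}2|C|b^{-|C|}\sum_{u=0}^\ell(|C|+u)(u+1)(\theta^{u/2}+1/n)\lesssim W\;.\qedhere
\]
\end{proof}

The trace of the $j$-th power of the adjacency matrix shows that $G$ has at most $(d^j+\rho(G)^{j-2}dn)/(2j)$ cycles of length $j$. Consequently,
\begin{equation}\label{eq:trace}
W\lesssim\ell^2+n\rho(G)/d^2\qquad\text{whenever }d\ge\ell\;.
\end{equation}

\begin{lemma}\label{lem:random}
For all $3\le d\le n-1$, whp $G_{n,d}$ is a $\frac1{20}$-expander with $W\le\ell^3$.
\end{lemma}
\begin{proof}
Whp $\rho(G_{n,d})=O(\sqrt d)$. This is proved in~\cite{CGJ} for $d\le n^{2/3}$ and in~\cite{TY} for $n^{2/3}\le d\le n/2$, and it follows for $d>n/2$ by taking complements. For fixed $d$, whp $\rho(G_{n,d})\le2\sqrt{d-1}+o(1)\le0.95d$ by~\cite{Fri}. This proves the first claim, and~\eqref{eq:trace} gives the second if $d\ge n^{2/3}$.

For $d\le n^{2/3}$ we use a standard switching argument, as in~\cite{JP}. Let $F$ be a proper subgraph of a cycle of length at most $\ell$ in $K_n$, and let $uv$ be a further edge of that cycle. In a $d$-regular graph containing $F+uv$, there are at least $dn-2\ell-2d(d+1)$ ways to replace $uv$ and an edge $xy\notin F$ by two non-edges $ux,vy$. Each resulting graph arises in at most $(d-d_F(u))(d-d_F(v))$ ways. Hence
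$$
\Pro[uv\in E(G_{n,d})\mid F\subseteq G_{n,d}]\le(1+O(n^{-1/3}))\frac{(d-d_F(u))(d-d_F(v))}{dn}\;.
$$
So a given cycle of length $j\le\ell$ is present with probability at most $2(b/n)^j$. Thus $\Exp[W]\le\ell^2$, and Markov's inequality completes the proof.
\end{proof}

\section{Analysis of the exploration process}\label{sec:analy}

In this section we run the process for $T$ steps and assume that
\begin{equation}\label{eq:standing}
W=o(\eps n),\qquad\eps^{-2}\le T\le K\eps n,\qquad W\le T\exp(\eps^{-1/3})\;.
\end{equation}
All error terms are uniform in $T$. Write $S:=S_T$, $R:=R_T$, $X^*:=\max_{t\le T}X_t$ and $r:=1+K\eps$. Let $m$ and $m'$ be the least integers with $\theta^m\le\eps^2$ and $\theta^{m'}\le\exp(-\eps^{-1/3})$. Then $m\asymp\log(1/\eps)$, $m'\asymp\eps^{-1/3}$, $3m\le\ell$ and $r^{2m'}\le2$.

We encode discovered vertices by measures. If $v$ was discovered along the directed edge $e$, let $\mu_v:=\one_e$. If $v$ is a root, let $\mu_v:=b^{-1}\sum_{e:\,e^+=v}\one_e$. In both cases $b\mu_vP$ is the indicator of $O_v$. Hence, for $j\ge1$,
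\begin{equation}\label{eq:count}
b^jq_j(\mu_x,\mu_y)=\#\{\text{non-backtracking walks }e_1\dots e_j\text{ with }e_1\in O_x,\ \bar e_j\in O_y\}\;.
\end{equation}
For $U\subseteq S$, let $\mu_U:=\sum_{v\in U}\mu_v$. Define
$$
Q:=\sup_{j\ge1}q_j(\mu_S,\mu_S)\qquad\text{and}\qquad g(U):=\sum_{j=1}^{3m}q_j(\mu_U,\mu_S)\le3mQ\;.
$$
An edge counted by $z_t$ does not join a vertex to its parent, so $D_T\le q_1(\mu_S,\mu_S)\le Q$.

A \emph{move} is either one test or one choice of a root. Let $\alpha_i:=\mu_v$ if move $i$ discovers $v$, and $\alpha_i:=0$ if it discovers nothing. Let $\beta_i$ be the conditional expectation of $\alpha_i$ given the earlier moves, and let $\xi_i:=\alpha_i-\beta_i$. A test of $e$ in step $t$ has $\beta_i=p_t\one_e$. The choice of a root has $\beta_i\le3\pi$, since $T\le n/2$.

For an interval $I=(s,t]\subseteq(0,T]$, let $\alpha^I,\beta^I,\xi^I$ be the corresponding sums over the moves made in the steps of $I$. We omit the superscript if $I=(0,T]$, so $\alpha=\mu_S$. With $\mu^I:=\sum_{u\in I}\mu_{v_u}$ we have
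\begin{equation}\label{eq:balance}
\mu^I=\alpha^I+\mu_{A_s}-\mu_{A_t}\qquad\text{and}\qquad\beta^I\le r\mu^IP+3R\pi\;.
\end{equation}
In particular, $\hat\alpha,\hat\beta\lesssim1$ and $\beta(1)\lesssim T$ always hold. Also $\alpha^I\le\xi^I+r\alpha^IP+r\mu_{A_s}P+3R\pi$. Iterating this inequality $k\le m'$ times gives
\begin{equation}\label{eq:iterate}
0\le\alpha^I\le\xi^I\Gamma_k+(2\alpha^I+6kR\pi)P^k+r\mu_{A_s}P\Gamma_k\;,\qquad\Gamma_k:=\sum_{i=0}^{k-1}r^iP^i\;.
\end{equation}

We use the following form of Freedman's martingale inequality.

\begin{lemma}\label{lem:mart}
Let $h_i$ be functions on $\vec E$, each determined by the moves before move $i$, with $|h_i|\le B\le\eps^{-1/2}$ for a deterministic $B$. With probability at least $1-2\exp(-\eps^{1.8}T)$, for all $k$,
$$
\Big|\sum_{i\le k}\xi_i(h_i)\Big|\le2\eps^{0.7}B\sum_{i\le k}\beta_i(|h_i|)+\eps^{1.1}T\;.
$$
\end{lemma}
\begin{proof}
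We have $|\xi_i(h_i)|\le3B$, and its conditional variance is at most $2B\beta_i(|h_i|)$. As $e^x\le1+x+x^2$ for $|x|\le1$, the processes $\exp\big(\pm\eps^{0.7}\sum_{i\le k}\xi_i(h_i)-2\eps^{1.4}B\sum_{i\le k}\beta_i(|h_i|)\big)$ are supermartingales. Apply the maximal inequality.
\end{proof}

We say that a statement holds \emph{with overwhelming probability} if it follows from $O(m')$ applications of Lemma~\ref{lem:mart}. Since $T\ge\eps^{-2}$, such a statement fails with probability at most $\exp(-\eps^{1.9}T)$. Taking each $h_i$ to be identically $0$ or $1$ shows that, for any given $I$, with overwhelming probability
\begin{equation}\label{eq:mass}
|\xi^I(1)|+\max_{t\le T}|M_t|\lesssim\eps^{0.7}T\qquad\text{and}\qquad|S|\le\alpha(1)\lesssim T\;.
\end{equation}

We first show that the process spends little time near short cycles. Let $\Phi:=\alpha(\phi)+\beta(\phi)$.

\begin{lemma}\label{lem:Phi}
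With overwhelming probability, $\Phi=o(\eps(T+m'R))$.
\end{lemma}
\begin{proof}
Let $F:=\sup_{j\ge0}\alpha(P^j\phi)$. Lemma~\ref{lem:phi} gives $\pi(\phi)=o(\eps)$ and $\|\phi\|_2^2\lesssim W$. By~\eqref{eq:balance}, $\beta(P^j\phi)\le rF+o(\eps T)$ for all $j\ge0$, so it suffices to bound $F$. For $j\ge m'$, it follows from~\eqref{eq:mix2}, \eqref{eq:standing} and~\eqref{eq:mass} that
$$
\alpha(P^j\phi)\lesssim T\pi(\phi)+\theta^{m'}\sqrt{TW}=o(\eps T)\;.
$$
For $j<m'$, let $h:=\Gamma_{m'}P^j\phi$. Then~\eqref{eq:iterate} with $k=m'$ gives $\alpha(P^j\phi)\le\xi(h)+o(\eps(T+m'R))$. We have $0\le h\lesssim m'$ and $\beta(h)\lesssim m'(F+\eps T)$. As $\eps^{0.7}m'^2=o(1)$, Lemma~\ref{lem:mart} gives $\xi(h)=o(F+\eps T)$. Hence $F=o(F)+o(\eps(T+m'R))$.
\end{proof}

The next lemma is our main estimate.

\begin{lemma}\label{lem:quad}
Given $I=(s,t]\subseteq(0,T]$, with overwhelming probability, for all $1\le j\le m$,
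$$
q_j(\alpha^I,\alpha^I)\lesssim\frac{(\alpha^I(1)+mR+mX_s)^2}n+\Phi+m\,g(A_s)+o(Q+\eps T)\;.
$$
\end{lemma}
\begin{proof}
Write $\Gamma:=\Gamma_m$, $\omega_0:=2\alpha^I+6mR\pi$, $\omega:=\omega_0P^m$ and $\omega':=r\mu_{A_s}P\Gamma$. By~\eqref{eq:iterate},
\begin{equation}\label{eq:three}
q_j(\alpha^I,\alpha^I)\le q_j(\xi^I\Gamma,\xi^I\Gamma)+q_j(2\xi^I\Gamma+\omega,\omega)+q_j(2\xi^I\Gamma+2\omega+\omega',\omega')\;.
\end{equation}
We have $\hat\omega_0\lesssim1$ and $\omega_0(1)\lesssim mT$. By~\eqref{eq:mix1} and~\eqref{eq:mass}, the second term is at most a constant times
$$
\frac{\omega_0(1)^2}n+\frac{m^2\eps^{0.7}T^2}n+m^2\theta^mT=\frac{\omega_0(1)^2}n+o(\eps T)\;.
$$
Since $2\xi^I\Gamma+2\omega+\omega'\lesssim\sum_{i=0}^m\mu_SP^i+mR\pi$, the third term is at most a constant times $m\,g(A_s)+m^2RX_s/n$.

For the first term, let
$$
\cK(\mu,\nu):=q_j(\mu\Gamma,\nu\Gamma)=\sum_{0\le u,u'<m}r^{u+u'}q_{j+u+u'}(\mu,\nu)\;.
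$$
With $i$ and $i'$ ranging over the moves of $I$, set $h_i(e):=\cK(\one_e,\sum_{i'<i}\xi_{i'})$. Then
$$
\cK(\xi^I,\xi^I)=\sum_i\cK(\xi_i,\xi_i)+2\sum_i\xi_i(h_i)\;.
$$
We have $\cK(\xi_i,\xi_i)\le\cK(\alpha_i,\alpha_i)+\cK(\beta_i,\beta_i)$. Only forms $q_k$ with $1\le k\le\ell$ appear in $\cK$, and $q_k$ has total coefficient at most $2k$. Thus $\cK(\mu_v,\mu_v)\le2\phi(v)$ and $\cK(\one_e,\one_e)\le2\phi(e^+)$. If move $i$ chooses a root, then $\cK(\beta_i,\beta_i)\lesssim m^2/n$. So the first sum is at most a constant times $\Phi+m^2T/n=\Phi+o(\eps T)$.

For the second sum, \eqref{eq:q} gives $|h_i|\lesssim m^2$. As $\beta\le r\mu_SP+3T\pi$,
$$
\sum_i\beta_i(|h_i|)\le\cK(\beta,\alpha+\beta)\lesssim m^2(Q+T^2/n)\;.
$$
Since $\eps^{0.7}m^4=o(1)$, Lemma~\ref{lem:mart} shows that the second sum is $o(Q+\eps T)$.
\end{proof}

\begin{lemma}\label{lem:apriori}
With overwhelming probability,
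$$
D_T\le Q\lesssim T^2/n+o(\eps T),\qquad\Phi=o(\eps T),\qquad R+X^*\lesssim\eps^{2/3}T\;.
$$
\end{lemma}
\begin{proof}
Bound $q_j(\mu_S,\mu_S)$ by Lemma~\ref{lem:quad} with $I=(0,T]$ if $j\le m$, and by~\eqref{eq:mix1} if $j>m$. After absorbing the term $o(Q)$ and using Lemma~\ref{lem:Phi}, we get
\begin{equation}\label{eq:Q}
Q\lesssim(T+mR)^2/n+o(\eps(T+m'R))\;.
\end{equation}
The trivial bound $R\le T$ gives $Q\lesssim\eps^{2/3}T$. By~\eqref{eq:Y} and~\eqref{eq:mass}, $\max_{t\le T}|Y_t|\lesssim\eps^{2/3}T$, so~\eqref{eq:reflect} gives $R+X^*\lesssim\eps^{2/3}T$. In particular $m'R=o(T)$. Now insert this into~\eqref{eq:Q} and Lemma~\ref{lem:Phi}.
\end{proof}

We can now determine the drift.

\begin{lemma}\label{lem:drift}
Suppose $W=o(\eps n)$ and $T=\lfloor K\eps n\rfloor$. Then whp
$$
\max_{t\le T/2}\Big|D_t-\frac{\kappa t^2}{2n}\Big|=o(\eps^2n)\;.
$$
\end{lemma}
\begin{proof}
Note that~\eqref{eq:standing} holds and that $T^2/n\asymp\eps T\asymp\eps^2n$. Fix $0<\delta<1/4$ and let $H:=\lceil\delta T\rceil$. Independently of the process, choose a uniformly random residue class modulo $H$. The \emph{cut points} are $0$ and the members of this class in $(0,T]$.

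A vertex belongs to $A_s$ for at most $X^*$ values of $s\le T$. So the sum of $g(A_s)$ over the cut points $s$ has average at most $3mQX^*/H$ over the residue classes. By Lemma~\ref{lem:apriori} and Markov's inequality, whp $m\,g(A_s)=o(\eps T)$ at every cut point. We work on this event and on that of Lemma~\ref{lem:apriori}, and apply Lemmas~\ref{lem:mart} and~\ref{lem:quad} conditionally on the residue class.

Let $s<t$ be consecutive cut points, $I:=(s,t]$ and $U:=S_s$. Write $D_t-D_s=D'+D''$, where $D'$ accounts for the edges that end in $U$. Since $\alpha^I(1)\le H+X^*+R$, Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:new}
D''\le q_1(\mu^I,\alpha^I)\le q_1(\alpha^I,\alpha^I)+g(A_s)\lesssim\delta^2\eps T\;.
\end{equation}

To estimate $D'$, let $P_U(e,f):=P(e,f)\one[f^+\notin U]$, $u_1:=1-P_U1$ and $u_j:=P_U^{j-1}u_1$. Thus $u_j(e)$ is the probability that, for the walk started from $e$, step $j$ is the first step that ends in $U$. In particular, $D'=\mu^I(u_1)$. Parents of vertices of $U$ lie in $\{v_1,\dots,v_s\}$. Hence~\eqref{eq:count} implies that
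\begin{equation}\label{eq:hit}
\mu_v(u_j)\le q_j(\mu_v,\mu_U)\qquad\text{for all }v\in S\sm\{v_1,\dots,v_s\}\;.
\end{equation}
Let $h:=\sum_{j=1}^{2m}u_j$. Then $0\le h\le1$ and $h-P_Uh=u_1-u_{2m+1}$. By~\eqref{eq:balance},
\begin{equation}\label{eq:poisson}
D'-\mu^I(u_{2m+1})=\xi^I(h)+\big(\beta^I-\mu^IP_U\big)(h)+\mu_{A_s}(h)-\mu_{A_t}(h)\;.
\end{equation}
By~\eqref{eq:hit}, the last two terms are bounded by $g(A_s)$ and $g(A_t)$, and $\mu^IP_U(h)\le3mQ$. The measure $\mu^IP_U$ puts mass $1/b$ on each edge tested during $I$, and total mass $D''$ elsewhere. As $\pi(h)\le2m|U|/n\lesssim m\eps$, we obtain
$$
\big|(\beta^I-\mu^IP_U)(h)\big|\le D''+K\eps\,\mu^IP_U(h)+3R\pi(h)=D''+o(\eps T)\;.
$$
In particular $\beta^I(h)\lesssim m\eps T$. Since $h$ is determined by $\cH_s$, Lemma~\ref{lem:mart} gives $\xi^I(h)=o(\eps T)$. So the right side of~\eqref{eq:poisson} is $O(\delta^2\eps T)$.

It remains to evaluate $\mu^I(u_{2m+1})$. Let $\nu$ put mass $1/b$ on each directed edge from $U$ to $V\sm U$. The set $U$ spans $|U|-R_s$ edges between a vertex and its parent, and $bq_1(\mu_U,\mu_U)/2$ further edges. As $|U|=s+X_s$,
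$$
\nu(1)=\frac{(d-2)|U|+2R_s}b-q_1(\mu_U,\mu_U)=\frac{d-2}b\,s+o(T)\;.
$$
Let $x:=\mu^IP_U^m$, $y:=\nu P_U^m$, $\bar x:=\mu^IP^m$ and $\bar y:=\nu P^m$. Reversing the last $m+1$ steps of each walk shows that $\mu^I(u_{2m+1})=q_0(x,y)$. Since $0\le x\le\bar x$ and $0\le y\le\bar y$,
$$
q_0(x,\bar y)+q_0(\bar x,y)-q_0(\bar x,\bar y)\le q_0(x,y)\le q_0(\bar x,\bar y)\;.
$$
By~\eqref{eq:hit}, $\bar x(1)-x(1)=\sum_{j\le m}\mu^I(u_j)\le mQ=o(T)$. Likewise $\bar y(1)-y(1)=o(T)$, because $\nu(u_j)\le q_{j+1}(\mu_U,\mu_U)$ by~\eqref{eq:count}. Each of $q_0(x,\bar y)$, $q_0(\bar x,y)$ and $q_0(\bar x,\bar y)$ is the value of $q_m$ at two measures $\mu$ with $\hat\mu\lesssim1$ and mass $O(T)$. So~\eqref{eq:mix1} evaluates all three with error $O(\theta^mT)$, and
$$
\mu^I(u_{2m+1})=\frac b{dn}\mu^I(1)\nu(1)+o(\eps T)=\frac{\kappa s(t-s)}n+o(\eps T)\;.
$$

Together with~\eqref{eq:new} and~\eqref{eq:poisson}, this gives $D_t-D_s=\kappa(t^2-s^2)/(2n)+O(\delta^2\eps T)$. We sum over the $O(1/\delta)$ intervals and use that $D_t$ is non-decreasing. Whp, $D_t=\kappa t^2/(2n)+O(\delta\eps T)$ for all $t\le T/2$. As $\delta$ is arbitrary, the lemma follows.
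\end{proof}

\section{Proof of Theorems~\ref{thm:random} and~\ref{thm:exp}}\label{sec:proof}

Since $\eps n\ge\eps^{-2}$, we have $\ell^3=o(\eps n)$, and also $\ell^3\le\exp(\eps^{-1/3})$. By Lemma~\ref{lem:random}, it therefore suffices to prove Theorem~\ref{thm:exp}. Parts (i) and (iii) follow from Lemma~\ref{lem:drift} along the lines of~\cite{Ald,NP}. Parts (ii) and (iv) also need a change of measure.

Write $\Lambda:=\eps^3n$. We generate the roots from a list of independent uniform vertices, skipping those already discovered. Then $S_t$ contains the first $R_t$ entries of the list.

\medskip
\noindent\textbf{The critical window:} Let $\eps$ and $p$ be as in (i). The increments of $M_t$ are centred binomial variables with bounded fourth moments. By Lemma~\ref{lem:apriori}, for $t=O(n^{2/3})$ their conditional variances whp add up to
$$
p(1-p)(bt+R_t-bD_t)=\sigma^2t+o(n^{2/3})\;.
$$
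Recall that $\kappa^2a^3=\sigma^2$ and that $K$ is arbitrary. The martingale functional central limit theorem, \eqref{eq:Y} and Lemma~\ref{lem:drift} show that
$$
\big((\kappa a^2n^{1/3})^{-1}Y_{\lfloor san^{2/3}\rfloor}\big)_{s\ge0}\longrightarrow B^\lambda
$$
in distribution, uniformly on compact sets. When the $i$-th component is completed, $Y_t$ is at its running minimum and equals $-(1+p)i$. In this situation, \cite[Lemma~7]{Ald} states that the point process of the rescaled pairs (starting time, order) of the components converges vaguely on $[0,\infty)\times(0,\infty)$ to that of the excursions of $B^\lambda$.

It remains to control late components and small components. Fix $0<\delta<1$. By~\eqref{eq:tail}, the expected number of components of order at least $\delta n^{2/3}$ that avoid the first $xn^{1/3}$ entries of the list is $O(\delta^{-3/2}e^{-\delta x})$. For fixed $x$, \eqref{eq:reflect} shows that $R_{\lfloor sn^{2/3}\rfloor}\ge xn^{1/3}$ with probability tending to $1$ as $n\to\infty$ and then $s\to\infty$. Hence any finitely many of the rescaled $L_i$ converge jointly. Finally, \eqref{eq:tail} gives
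$$
\Exp\Big[\sum_iL_i^2\,\one[L_i\le\delta n^{2/3}]\Big]\lesssim n\sum_{k\le\delta n^{2/3}}(k^{-1/2}+n^{-1/3})\lesssim\sqrt\delta\,n^{4/3}\;.
$$
So the convergence holds in $\ell^2$, which proves (i).

\medskip
\noindent\textbf{The giant component:} From now on $\Lambda\to\infty$. Fix $\eta>0$, and let $bp=1+\eta\eps$ and $t^*:=2\eta\eps n/\kappa$. As $\sqrt{\eps n}=o(\eps^2n)$, Doob's inequality and Lemma~\ref{lem:drift} show that whp
\begin{equation}\label{eq:parabola}
Y_t=\eta\eps t-\frac{\kappa t^2}{2n}+o(\eps^2n)\qquad\text{for all }t\le3t^*\;.
\end{equation}
By~\eqref{eq:Y} and~\eqref{eq:reflect}, for every fixed $\delta>0$ the following hold whp. We have $X_t>0$ throughout $[\delta t^*,(1-\delta)t^*]$, a root is chosen in every subinterval of $[t^*,3t^*]$ of length $\delta t^*$, and $R_{2t^*}\ge\eta^2\eps^2n$. Thus one of the components started by time $2t^*$ has order $(1+o(1))t^*$, and the others have order $o(\eps n)$. Given $G_p$, a component of order at least $\delta\eps n$ avoids the first $\eta^2\eps^2n$ entries of the list with probability $O(e^{-\delta\eta^2\Lambda})=o(1)$. Applying this to the two largest components, we conclude that whp
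\begin{equation}\label{eq:giant}
L_1=(1+o(1))\,2\eta\eps n/\kappa\qquad\text{and}\qquad L_2=o(\eps n)\;.
\end{equation}
The case $\eta=1$ is (iii).

\medskip
\noindent\textbf{Upper bounds in (ii) and (iv):} Fix $0<\delta<1$ and let $k:=\lceil(1+\delta)k_0\rceil$. Let $\cC$ be the first component explored, and let $D:=D_{|\cC|}$. Its exploration finds $|\cC|-1$ open edges and $(b-1)|\cC|+2-bD$ closed edges. For $bp=1\pm\eps$, the probability of this history divided by its probability at $p=1/b$ is
$$
(1\pm\eps)^{|\cC|-1}\Big(1\mp\frac\eps{b-1}\Big)^{(b-1)|\cC|+2-bD}\le2\exp\Big(-(1+O(\eps))\frac{\eps^2|\cC|}{2\sigma^2}+3(bp-1)_+D\Big)\;.
$$
If $|\cC|\ge k$, this is at most $2/\Lambda$, provided that $bp=1-\eps$ or $D\le\delta\eps|\cC|/30$. At $p=1/b$, the event $|\cC|\ge k$ has probability $O(\eps)$ by~\eqref{eq:tail}.

For $bp=1-\eps$, we get $\Pro[|\cC|\ge k]\lesssim\eps/\Lambda$. The expected number of components of order at least $k$ is then $O(n\eps/(k\Lambda))=O(1/\log\Lambda)$, so whp $L_1<k$.

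Now let $bp=1+\eps$ and $W\le\exp(\eps^{-1/3})$, so that Lemma~\ref{lem:apriori} applies with $K=2$ to every $T\in[k,2\eps n]$. It provides a constant $\eta>0$ such that $\Pro[D_T>\delta\eps T/60]\le\exp(-\eps^{1.9}T)$ for $k\le T\le2\eta\eps n$. Summing over $T=2^ik$ and using $k\ge\eps^{-2}\log\Lambda$, we obtain
$$
\Pro[k\le|\cC|\le\eta\eps n,\ D>\delta\eps|\cC|/30]\lesssim\exp(-\eps^{-0.1}\log\Lambda)\le\eps/\Lambda\;.
$$
Hence $\Pro[k\le|\cC|\le\eta\eps n]\lesssim\eps/\Lambda$. As before, whp no component has order in $[k,\eta\eps n]$. By~\eqref{eq:giant}, whp $L_2<k$.

\medskip
\noindent\textbf{Lower bounds in (ii) and (iv):} We deduce the existence of many components of order about $k_0$ from the existence of a giant component at a larger value of $p$. The last step of the next proof adapts a tree-splitting argument of Hutchcroft~\cite{Hut}.

\begin{lemma}\label{lem:lower}
For every $0<\delta<1/2$ there is $0<\eta<1$ with the following property. Let $bp=1\pm\eps$, $p':=p+(1+\eta)\eps/b$ and $k:=\lceil(1-\delta)k_0\rceil$. Let $G'$ be a subgraph of $G$ with $\Pro[L_1(G'_{p'})\ge\eta\eps n]\ge1/2$. Then the number $N$ of vertices in components of $G'_p$ of order at least $k$ satisfies $N/k\to\infty$ in probability, uniformly in $G'$.
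\end{lemma}
\begin{proof}
Explore the component $\cC(v)$ of a vertex $v$ in $G'_{p'}$ for $\min\{k,|\cC(v)|\}$ steps, and let $M$ be the sum of the centred outcomes of the tests. By~\eqref{eq:tail}, $\Exp[M^2]\lesssim\Exp[\min\{k,|\cC(v)|\}]\lesssim\eps k$. So $\Pro[|M|>\eta\eps k]\lesssim1/(\eta^2\eps k)=o(\eps)$. As $k=o(\eps n)$, the hypothesis gives
$$
\sum_v\Pro[|\cC(v)|\ge k,\ |M|\le\eta\eps k]\ge\eta\eps n/3\;.
$$
Consider a history in one of these events, with $j\le bk+1$ tests. The logarithm of the ratio of its probabilities at $p$ and at $p'$ is
$$
-j\Big(p'\log\frac{p'}p+(1-p')\log\frac{1-p'}{1-p}\Big)+M\log\frac{p(1-p')}{p'(1-p)}\ge-(1+O(\eta))\frac{\eps^2k}{2\sigma^2}\;.
$$
For small $\eta$, this is at least $-(1-\delta/2)\log\Lambda$. Therefore $\Exp[N]\ge\eta\eps^{-2}\Lambda^{\delta/2}/3$, and $\Exp[N]/k\to\infty$.

Every tree with at least two edges splits into two edge-disjoint subtrees, each with at least a third of the edges. By repeated splitting, a spanning forest of the components counted by $N$ decomposes into at least $N/(3k)$ edge-disjoint trees, each with at least $k$ vertices. Fix a positive integer $A$. Any $2A$ of these trees cover at least $2A(k-1)\ge Ak$ vertices, and so witness the increasing event $\{N\ge Ak\}$. Hence $N\ge6Akj$ implies that this event occurs $j$ times disjointly. The van den Berg--Kesten inequality~\cite{BK} gives $\Pro[N\ge6Akj]\le\Pro[N\ge Ak]^j$. Summing over $j\ge0$, we obtain $\Pro[N<Ak]\le6Ak/\Exp[N]=o(1)$.
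\end{proof}

For $bp=1-\eps$, the lemma applies to $G'=G$ by~\eqref{eq:giant}. Whp all components have order at most $2k_0$, so the number of components of order at least $(1-\delta)k_0$ tends to infinity in probability. This proves (ii).

For $bp=1+\eps$, let $\tau$ be the first time $t\ge\eps n/\kappa$ with $X_t=0$, and let $G':=G-S_\tau$. By~\eqref{eq:parabola} and~\eqref{eq:giant}, whp $\tau=(2+o(1))\eps n/\kappa$ and $S_\tau$ contains the largest component. Given $\cH_\tau$, the remaining components of $G_p$ are those of an independent percolation on $G'$. Consider the exploration with $p_t=p$ for $t\le\tau$ and $p_t=p'$ for $t>\tau$. Since $bp'=1+(2+\eta)\eps$, Lemma~\ref{lem:drift} shows that whp
$$
Y_{\tau+u}-Y_\tau=\eta\eps u-\frac{\kappa u^2}{2n}+o(\eps^2n)\qquad\text{for all }0\le u\le6\eps n\;.
$$
So whp $G'_{p'}$ has a component of order at least $\eta\eps n$. Consequently, whp $G'$ satisfies the hypothesis of Lemma~\ref{lem:lower}. Whp the components of $G'_p$ have order at most $L_2(G_p)\le2k_0$, and (iv) follows in the same way as (ii).\qed

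\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

For (a), we show that a positive proportion of the open paths of length $1/\eps$ are not geodesics. Let $x_0,x_1,\dots$ be the vertices of a stationary non-backtracking walk on $G$, independent of $G_p$. Let $\cB_t$ be the event that, for some $0\le s<s'\le t$, the distance between $x_s$ and $x_{s'}$ in $G_p$ is less than $s'-s$.

\begin{lemma}\label{lem:short}
Suppose $W\ge c\eps n$. There is $c'=c'(c,\gamma)>0$ such that, if $bp=1+O(\eps)$ and $n$ is large, then $\Pro[\cB_t]\ge c'\eps t$ for all $3\ell\le t\le1/\eps$.
\end{lemma}
\begin{proof}
Since $(bp)^\ell=1+o(1)$, the implicit constants in this proof depend only on $\gamma$. Fix a small $\delta=\delta(c,\gamma)\le c/4$. The \emph{weight} of a cycle $C$ is $|C|^2b^{-|C|}$. A \emph{handle} of $C$ is a non-backtracking walk $H$ of length $1\le|H|\le2/\eps$ that has both ends on $C$ and uses no edge of $C$. Let
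$$
\chi(C):=\sum_H|H|\min\{|H|,\ell\}\,b^{-|H|}\;.
$$
Suppose $|C|=j\le\ell$. By Lemma~\ref{lem:mix}, handles of length at least $j/2$ contribute $O(j^4\theta^{j/2}+\ell^3\eps)$ to $\chi(C)$. A shorter handle, followed by a shortest arc of $C$ back to its start, is a closed non-backtracking walk of length at most $\ell$. The pair $(C,H)$ is determined by this walk, by $|H|$, and by the rest of $C$, which is a walk of length at least $j/2$ with prescribed ends. By Lemmas~\ref{lem:mix} and~\ref{lem:phi}, the sum of $b^{-|C|-|H|}$ over all such pairs is $O(Wj(\theta^{j/2}+1/n))$. So there is a constant $j_0=j_0(\delta,\gamma)$ with
$$
\sum_{j_0\le|C|\le\ell}|C|^2b^{-|C|}\chi(C)\le\frac{\delta W}4\qquad\text{and}\qquad\max_y\sum_{j=j_0}^\ell jw_j(y,y)\le\delta\;.
$$

Suppose first that the cycles shorter than $j_0$ have total weight at least $W/2$. Then $\Pro[x_0=x_j]\ge c_1\eps$ for some $j<j_0$, where $c_1=c_1(c,\gamma)>0$. Let $N$ count the times $s\le t-j$ with $x_s=x_{s+j}$. By Lemma~\ref{lem:mix}, the events at times $s$ and $s+j+i$ have covariance $O(\theta^i\Pro[x_0=x_j])$. Thus $\mathrm{Var}[N]\lesssim j_0\Exp[N]$, and the claim follows from $\Pro[\cB_t]\ge\Pro[N>0]\ge\Exp[N]^2/\Exp[N^2]$.

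Otherwise, the cycles with $j_0\le|C|\le\ell$ and $\chi(C)\le\delta$ have total weight at least $W/4$. Choose a family $\cF$ of them with total weight $W'\in[\delta\eps n/2,\delta\eps n]$. A \emph{detour} consists of a time $1\le s\le t-\ell$, a cycle $C\in\cF$ and a directed arc of $C$ of length $l$, where $|C|/2<l<|C|$. It \emph{occurs} if $x_s\dots x_{s+l}$ is this arc, the edges $x_{s-1}x_s$ and $x_{s+l}x_{s+l+1}$ are not in $C$, and the other $|C|-l$ edges of $C$ are open. This event implies $\cB_t$ and has probability of order $b^{-|C|}/n$. So the expected number of detours that occur is $\Sigma\asymp tW'/n\asymp\delta\eps t$. We show that the expected number of pairs of distinct detours that occur is $O(\delta\Sigma)$. Bonferroni's inequality then gives $\Pro[\cB_t]\ge\Sigma/2$, as required.

Consider first pairs whose cycles are vertex-disjoint. Let $\psi(y)$ be the sum of $|C|b^{-|C|}$ over the cycles $C\in\cF$ through $y$. Then $\|\psi\|_1=W'$ and $\|\psi\|_\infty\le\delta$. Summing over the time $i$ between the two arcs and using~\eqref{eq:mix3}, these pairs contribute at most a constant times
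$$
\frac tn\sum_{i=1}^t\sum_{y,y'}\psi(y)w_i(y,y')\psi(y')\lesssim\frac tn\Big(\frac{tW'^2}n+\delta W'\Big)\lesssim\delta\Sigma\;.
$$

For the remaining pairs, condition on the occurrence of a detour with parameters $s,C,l$. Call a handle of $C$ \emph{realised} if it is the concatenation of an initial segment of $x_{s+l}x_{s+l+1}\dots x_t$, an open path of length at most $\ell$, and a final segment of $x_0\dots x_s$. Any of the three parts may be trivial. The two ends of the walk and the edges outside $C$ are conditionally independent. So a given handle $H$ is realised with a given splitting with probability $O(b^{-|H|})$, and some handle is realised with probability $O(\chi(C))=O(\delta)$.

It suffices to check that a handle is realised whenever a second detour $s',C',l'$ occurs and $C'$ meets $C$. This is clear if the walk visits $C$ at a time in $[0,t]\sm[s,s+l]$, so suppose it does not. If $s'+l'>s+l$, follow the walk from $x_{s+l}$ to $x_{s'+l'}$, and then follow the open part of $C'$ until it meets $C$. If it never does, then we arrive at $x_{s'}$ with $s'<s$, and we follow the walk on to $x_s$. Either way we obtain a realised handle. The case $s'<s$ is symmetric. In the remaining case $[s',s'+l']\subseteq[s,s+l]$, so the open part of $C'$ has both ends on $C$. It contains a handle unless $C'=C$, and then the two detours coincide.
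\end{proof}

\noindent\textbf{Proof of (a):} Let $v$ be a uniformly random vertex, and let $Z'_t$ be the number of vertices at distance $t$ from $v$ in $G_p$. A given path is a geodesic of $G_p$ only if it is open and has no open shortcut. By Harris' inequality, these two events are negatively correlated. Hence
\begin{equation}\label{eq:sphere}
\Exp[Z'_t]\le\frac db(bp)^t(1-\Pro[\cB_t])\;.
\end{equation}

Let $\eps=n^{-1/3}$ and $bp=1-y\eps$, where $y=|\lambda|\kappa a+o(1)$. Note that $1/2\le\kappa a\le1$ and $\kappa a^3=d/b$. Summing~\eqref{eq:sphere} over $t$ and using Lemma~\ref{lem:short}, we obtain for large $|\lambda|$ and large $n$
$$
\frac{\Exp[\sum_iL_i^2]}{a^2n^{4/3}}=\frac\eps{a^2}\sum_{t\ge0}\Exp[Z'_t]\le\frac d{ba^2}\Big(\frac1y-\frac{c'}{2y^2}\Big)\le\frac1{|\lambda|}-\frac{c'}{3\lambda^2}\;.
$$
For percolation on $K_n$ with $np=1-|\lambda|n^{-1/3}$, the variable $n^{-4/3}\sum_iL_i^2$ has mean $|\lambda|^{-1}+O(\lambda^{-4})$ and variance $O(|\lambda|^{-5})$, by Janson and Luczak~\cite[Theorem~1.1]{JL}. So Aldous' theorem gives $\Exp\|\bZ^\lambda\|_2^2=|\lambda|^{-1}+O(\lambda^{-4})$. By Fatou's lemma, (i) fails for all sufficiently negative $\lambda$.

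Now let $\Lambda\to\infty$, $bp=1+\eps$ and $t=\lfloor1/\eps\rfloor$. Percolate the $d$-regular tree, and let $Z_i$ be the size of generation $i$ in the cluster of the root. We use the following standard facts on branching processes, which are uniform in $d$. The cluster is infinite with probability $\zeta=(2+o(1))\eps/\kappa$, and $\Exp[Z_t^2]\lesssim1/\eps$. The total progeny $Z$ of a vertex other than the root satisfies $\zeta_0:=\Pro[Z=\infty]\asymp\eps$ and $\Exp[Z;Z<\infty]\lesssim1/\eps$.

View the tree as the universal cover of $G$ rooted at $v$, and let the breadth-first search from $v$ read each test from the corresponding lifted edge. This embeds the search tree of $\cC(v)$ in the cluster of the root, so $Z'_i\le Z_i$. The subtrees below generation $t$ are independent of the first $t$ generations. By~\eqref{eq:sphere} and Lemma~\ref{lem:short}, $\Exp[Z_t-Z'_t]\ge c'/2$. Moreover, $\Exp[Z_t;Z_t>A/\eps]\le c'/4$ for a large constant $A$. So the probability that one of the $Z'_t$ embedded vertices of generation $t$ has infinite progeny in the tree is
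$$
1-\Exp[(1-\zeta_0)^{Z'_t}]\le\zeta-\zeta_0\Exp[(Z_t-Z'_t)(1-\zeta_0)^{Z_t}]\le\zeta-c''\eps
$$
for a constant $c''>0$. Outside this event, $|\cC(v)|$ is at most $\sum_{i<t}Z_i$ plus the total size of the finite subtrees rooted in generation $t$. This bound has mean $O(1/\eps)$. Therefore $\Pro[|\cC(v)|\ge\eps n]\le\zeta-c''\eps+O(\eps/\Lambda)$. If (iii) held, this probability would be at least $(1-o(1))\zeta$, a contradiction.

\medskip
\noindent\textbf{Proof of (b):} We plant regions in which percolation is exactly critical. For fixed supercritical $p$, expanders with a large second component were constructed by Krivelevich, Lubetzky and Sudakov~\cite{KLS}.

Fix a large prime $b\equiv1\pmod4$. By~\cite{LPS}, there are arbitrarily large $d$-regular graphs with $\rho\le2\sqrt b$ and girth at least $\frac23\log_bn$. In such a graph choose $\lceil\log^2n\rceil$ disjoint balls of radius $h+1$, where $h:=\lfloor\frac1{10}\log_bn\rfloor$. Each ball induces a tree, which we modify as follows. Mark the centre and its $d$ children. Each marked vertex at depth $1\le i\le h$ discards one child and, if $i<h$, marks its other $d-2$ children. Split the marked children of each vertex into pairs. For each pair $x,x'$, with discarded children $y,y'$, replace the edges $xy,x'y'$ by $xx',yy'$.

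We have exchanged one matching for another. So the new graph $G$ is $d$-regular with $\rho(G)\le2\sqrt b+2\le d/2$. The edges at a marked vertex of depth less than $h$ now lie in $d/2$ triangles. Until it reaches depth $h$, the component of a centre therefore grows as a branching process. Its mean offspring number after the first generation is $(d-2)(p+p^2-p^3)$. This is less than $1$ at $p=1/b$ and more than $1$ at $p=1/(d-2)$. Choose $0<\eps<1/(d-2)$ so that it equals $1$ for $bp=1+\eps$.

Keep $d$ and $\eps$ fixed and let $n\to\infty$, with constants now depending on $d$. A critical branching process with finite positive variance has total progeny at least $h^{3/2}$ with probability $\Theta(h^{-3/4})$, and reaches generation $h$ with probability $O(1/h)$. So each ball, independently and with probability at least $1/h$, contains a whole component of order at least $h^{3/2}$. Hence whp $L_2\ge h^{3/2}$, whereas $k_0=O(\log n)$. Every cycle of length at most $\ell$ uses a new edge, so $W=O(n^{1/10}\log^2n)=o(\eps n)$. Finally, let $d\to\infty$, and take $n$ sufficiently large in terms of $d$. This gives the required sequence.\qed

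\end{document}
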